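\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\Proj}{\mathit{Proj}}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\qed}{\mbox{}\hfill Q.E.D.\medskip}

\title{The Projective Ramified Hierarchy Closes at its First Stage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Welch's theorem that, under Projective Determinacy,
the Ramified Analytical Hierarchy with projective game quantifiers produces the
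{\em minimal correct} model of analysis, and that its reals are those of the
mice $M_n^\sharp$. The hierarchy is shown to be complete after a single step.
No transfinite construction therefore has to be formalised inside a model of
analysis, and no level by level correctness theorem is needed.
\end{abstract}

\section{Introduction}

The theorem reproved here answers a question of Kennedy \cite{Ke}.\footnote{Keywords:
ramified analysis, game quantifiers, mice; Classifications: 03E60, 03E15, 03E45.}
Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} studied what becomes of G\"odel's
$L$ when first order definability is replaced by definability in a stronger
logic, and she proposed the same experiment for Kleene's {\em Ramified
Analytical Hierarchy} \cite{Kl}. Welch \cite{We} carried it out with quantifiers
for projective games. Assuming Projective Determinacy ($PD$), he identified the
resulting set of reals $P^{\Proj}$ in two ways, as Gandy and Putnam had done for
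Kleene's hierarchy. It is the least projectively correct model of analysis, and
it is the set of reals of $Q$, the union of the mice $M_n^\sharp$ (\cite{We},
Section 4; the second statement is displayed in its introduction as Theorem 4.8).

We prove both statements, and add that the first level $P_1$ of the hierarchy is
already all of it:

\medskip
\noindent{\bf Theorem \ref{main} (PD)} {\em $P^{\Proj}=P_1=\re\cap Q$. This is
the least projectively correct model of analysis, and it satisfies $PD$.}
\medskip

Welch's proof goes through the hierarchies in which payoffs are restricted to
$\Pi^1_{2k+1}$. He shows that these are $\Sigma^1_{2k+2}$-correct by
Moschovakis's basis theorem. He shows that they are minimal by running the
transfinite construction inside an arbitrary correct model, using the Third
Periodicity Theorem and the formalisations of \cite{BHP} and \cite{EF}. He then
proves that their union is $P^{\Proj}$. Finally he interleaves them with the
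mice, by two theorems quoted from \cite{St95}: $M_{2k}$ is
$\Sigma^1_{2k+2}$-correct, and $M^\sharp_{2k-1}(X)$ is a $\Pi^1_{2k+1}(X)$
singleton.

We use none of these steps. Call a real, or a set of reals, {\em analytical} if
it is definable without parameters in the full model of analysis. An elementary
lemma in Section 2 reduces the theorem to two statements:
\begin{quote}
every real in $Q$ is analytical;\\
every nonempty analytical set of reals has a member in $Q$.
\end{quote}
Neither mentions a level of the projective hierarchy, and for that reason both
have short direct proofs. These are given in Section 4, from three general facts
about mice which are recalled in Section 3 and which also underlie the theorems
quoted from \cite{St95}. In Section 5 we recover Welch's description of
$P^{\Proj}$ as a union, now as a corollary.

The ingredients have a history. Welch observed that each of his restricted
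models appears within two stages of the next hierarchy, and Lemma
\ref{collapse} is a limiting form of that observation. It is folklore, from the
basis theorem (\cite{Mo}, 6C; {\em cf.} \cite{EF}), that under $PD$ the
analytical reals form the least correct model. That they are the reals of $Q$
also follows from the Steel--Woodin computation of $\re\cap M_n$ in \cite{St95}.
Lemma \ref{definable} is the standard induction on $\mathcal{Q}$-structures
({\em cf.} \cite{St95}, \cite{MSW}), and Lemma \ref{basis} uses Woodin's
translation of real quantifiers into forcing. Our saving in the latter is that a
witness has only to lie in $Q$, where each $M_n^\sharp$ is countable and so has
generic extensions. The proof of Woodin's correctness theorem (\cite{MSW},
Section 1) must pull the witness back into the mouse itself, and for this it
needs uniformization and a division into odd and even cases.

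\section{The game logic for ramified analysis}

We work in $ZFC$ and write $\re$ for $\mathcal{P}(\nat)$. For $S\subseteq\re$ let
$\underline{S}=(S,\nat,+,\times,0,')$. This is a structure for the language $L^2$
of second order number theory. Put $\Z=\underline{\re}$. The structure
$\underline{S}$ is {\em projectively correct} if $\underline{S}\prec\Z$. Let $A$ be
the set of analytical reals.

The logic $L^{2,\Game}$ of \cite{We} adds to $L^2$ the {\em game formulae}
$$\Game X\,\Phi\bigl(k,X,\{m\mid\psi(m,\vec Y)\}\bigr)\qquad(\Phi,\psi\in L^2).$$
Let $W_\Phi(k,U)$ say that Player $I$ has a winning strategy in the game on
integers with payoff $\{X\mid\Z\models\Phi(k,X,U)\}$. The game formula holds in
$\underline{S}$ when $W_\Phi(k,U)$ is true of
$U=\{m\mid\underline{S}\models\psi(m,\vec Y)\}$. So $\psi$ is read in
$\underline{S}$, while the game is played in $V$. Strategies and plays are coded
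by reals, so $W_\Phi$ is defined over $\Z$ by an $L^2$ formula.

\begin{definition}[Welch]
Let $P_0=\varnothing$, let $P_{\alpha+1}$ consist of the subsets of $\nat$ that are
$L^{2,\Game}$-definable with parameters over $\underline{P_\alpha}$, and take unions
at limits. Then $P^{\Proj}=\bigcup_\alpha P_\alpha$.
\end{definition}

\begin{lemma}\label{collapse}
$P_1=A$. If $\underline{A}\prec\Z$, then also $P_2=A$, and hence $P^{\Proj}=A$.
\end{lemma}

\pf The real $\{k\mid\Z\models\varphi(k)\}$ is defined over any structure by
$\Game X\,\varphi(k)$, where the payoff ignores the play. So $A\subseteq P_1$ and
$A\subseteq P_2$. Over $\underline{P_0}$ the set quantifiers have empty range, so
every definition there is built arithmetically from relations $W_\Phi$. Hence
$P_1\subseteq A$.\footnote{If game formulae are required to contain a set
parameter, then $P_1$ consists of the arithmetical reals, and $A$ appears one
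stage later. Nothing else changes.}

Suppose $\underline{A}\prec\Z$. Then $\psi$ defines the same set in $\underline{A}$
as in $\Z$. So a game formula holds in $\underline{A}$ exactly when the $L^2$
formula
$$\exists U\,\bigl(\forall m\,(m\in U\leftrightarrow\psi(m,\vec Y))\wedge
W_\Phi(k,U)\bigr)$$
holds in $\Z$, or equivalently in $\underline{A}$. Thus game formulae can be
eliminated over $\underline{A}$. Each member of $P_2$ is therefore $L^2$-definable
over $\underline{A}$, and so over $\Z$, from analytical parameters. Hence it is
analytical. \qed

\section{Mice with finitely many Woodin cardinals}

From here on we assume $PD$. It is used only through Fact \ref{comparison}. Our
terminology is that of \cite{St10}, and $\trianglelefteq$ means ``is an initial
segment of''. The letter $a$ ranges over countable transitive structures with a
given wellordering; we need only $\varnothing$ and premice. An {\em $a$-mouse} is
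a countable premouse over $a$ with an iteration strategy for countable normal
trees. A premouse $N$ over $a$ is {\em $n$-small} if there is no critical point
$\kappa$ of an extender on its sequence such that $N|\kappa$ has $n$ Woodin
cardinals above $a$. We call $N$ {\em $n$-modest} if it is sound, it projects to
$a$, and all its proper initial segments are $n$-small.

\begin{fact}[Existence and comparison]\label{comparison}
For all $n$ and $a$ there is an $n$-modest $a$-mouse $M_n^\sharp(a)$ which is not
$n$-small. It is iterable also for countable stacks of countable trees. Every
$n$-modest $a$-mouse is an initial segment of it.
\end{fact}

Existence is Woodin's theorem, proved in \cite{MSW}. The last sentence is the
usual consequence of comparison (\cite{MSW}, Lemma 2.11) for sound mice that
project to $a$. These results are stated there over reals, and we use their
standard relativisation to $a$.

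The mice $M_n^\sharp=M_n^\sharp(\varnothing)$ form a chain of proper initial
segments, and $Q$ is their union. (If $M_\omega$ exists they are levels of it, and
this is how $Q$ is presented in \cite{We}.) The set $Q$ is transitive and
rudimentarily closed. Each $M_n^\sharp$ is countable in $Q$, because it is sound
and projects to $\omega$.

For an iteration tree $\T$ of limit length, $\delta(\T)$ is the supremum of the
lengths of its extenders and $M(\T)$ is its common part model. For a cofinal
wellfounded branch $b$, the {\em $\mathcal{Q}$-structure} $R_b$ is the longest
initial segment of the branch model $M_b^{\T}$ in which $\delta(\T)$ is Woodin. If
there is none, $R_b$ is $M(\T)$, which we count as the trivial premouse over
itself.

\begin{fact}[Branch uniqueness]\label{branches}
{\em (Martin, Mitchell, Steel; see \cite{St10}, Section 6.2, and \cite{MSW},
Section 2.)} Let $\T$ be a countable normal tree of limit length on a countable
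$n$-modest premouse, and let $b$ be a cofinal wellfounded branch. Then $R_b$ is a
sound premouse over $M(\T)$ which projects to $M(\T)$. It is an $M(\T)$-mouse if
$\T$ and $b$ follow an iteration strategy. If $c\neq b$ is another cofinal
wellfounded branch, then $R_b\ntrianglelefteq R_c$.
\end{fact}

By an {\em iterate} of $M$ we mean the last model of a finite, possibly empty,
stack of countable trees on $M$, played by a fixed strategy and with no drops on
the main branches.

\begin{fact}[Genericity iterations]\label{genericity}
{\em (Woodin, Neeman; see \cite{Ne95}, Corollary 1.8, and \cite{Ne10},
Section 7.)} Let $N\models ZFC$ be a countable premouse, iterable for countable
stacks, with a Woodin cardinal $\delta$. Let $G$ be $N$-generic for a poset in
$V_\delta^N$, and let $y\in\re$. Then there is an iteration map $j:N\to N'$ into an
iterate, with critical point above the rank of the poset, such that
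$y\in N'[G][h]$ for some $N'[G]$-generic $h\subseteq\Col(\omega,j(\delta))$. The map
lifts to an elementary embedding $j:N[G]\to N'[G]$.
\end{fact}

\section{The minimal correct model and the reals of $Q$}

\begin{lemma}\label{definable}
Every real in $Q$ is analytical.
\end{lemma}

\pf We show by induction on $n$ that the map $a\mapsto M_n^\sharp(a)$ is definable
without parameters over $(\HC,\in)$. This suffices. By soundness each real of
$M_n^\sharp$ is definable over $M_n^\sharp$ from its standard parameter. It is
then definable over $\HC$ without parameters, and so is analytical.

By Fact \ref{comparison}, among the countable $n$-modest premice $N$ over $a$ that
are not $n$-small, $M_n^\sharp(a)$ is the only mouse. So we need a property of
such $N$ which is first order over $\HC$, implies that $N$ is a mouse, and holds of
$M_n^\sharp(a)$. For $n=0$ all iterations are linear, and the property is that
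every countable iteration gives a wellfounded model.

Let $n>0$. Call a cofinal wellfounded branch $b$ of a countable normal tree $\T$ on
$N$ {\em guided} if
$$R_b\trianglelefteq M_{n-1}^\sharp(M(\T)).$$
Any two initial segments of one mouse are comparable, so by Fact \ref{branches} a
tree has at most one guided branch. Our property is:
\begin{quote}
$(*)$ In any countable normal tree on $N$ that has taken guided branches at all
limit stages, every ultrapower that may be formed next is wellfounded, and if the
length is a limit then there is a guided branch.
\end{quote}
By the inductive hypothesis $(*)$ is first order over $\HC$. It says that choosing
guided branches is an iteration strategy, so it implies that $N$ is a mouse.

To see that $(*)$ holds of $M_n^\sharp(a)$, it is enough to check that an iteration
strategy for this mouse always chooses the guided branch. Suppose it chooses $b$
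for $\T$. The proper initial segments of $M_b^{\T}$ are $n$-small, since this
property is preserved by iteration. Hence the proper initial segments of $R_b$
are $(n-1)$-small over $M(\T)$: any $n-1$ Woodin cardinals between $\delta(\T)$ and
a critical point would make $n$ together with $\delta(\T)$. By Fact \ref{branches},
then, $R_b$ is an $(n-1)$-modest $M(\T)$-mouse. By Fact \ref{comparison}, $b$ is
guided. \qed

\begin{lemma}\label{basis}
Every nonempty analytical set $B\subseteq\re$ has a member in $Q$.
\end{lemma}

\pf Using prenex form, write $B=\{x_1\mid\Z\models\neg\varphi_1(x_1)\}$, where for
some $n\geq1$ the formula $\varphi_n(x_1,\dots,x_n)$ is arithmetical and
$$\varphi_i(x_1,\dots,x_i)\ \equiv\ \exists y\,\neg\varphi_{i+1}(x_1,\dots,x_i,y)
\qquad(i<n).$$
Thus $\varphi_0$ says that $B$ is nonempty. Let $M$ be $M_n^\sharp$ cut off at the
critical point of its top extender. It is a model of $ZFC$ with $n$ Woodin
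cardinals, and it inherits iterability from $M_n^\sharp$. In any iterate of $M$ let
$\delta_1<\dots<\delta_n$ denote the first $n$ Woodin cardinals, and keep these
names for the same ordinals in its generic extensions. Put
$\varphi_n^*\equiv\varphi_n$ and, for $i<n$,
$$\varphi_i^*(\vec x)\ \equiv\ \mbox{``$\Col(\omega,\delta_{i+1})$ forces
$\exists y\in\re\ \neg\varphi_{i+1}^*(\vec x,y)$''}.$$

\noindent{\em Claim. Let $N$ be an iterate of $M$, let $G$ be $N$-generic for
$\prod_{1\leq l\leq i}\Col(\omega,\delta_l)$, and let $\vec x$ be an $i$-tuple of reals
of $N[G]$. Then $\Z\models\varphi_i(\vec x)$ if and only if
$N[G]\models\varphi_i^*(\vec x)$.}
\medskip

We argue by downward induction on $i$, for all $N$ and $G$ at once. The case $i=n$
is the absoluteness of arithmetical formulae. Let $i<n$.

Suppose $N[G]\models\varphi_i^*(\vec x)$. As $N[G]$ is countable, there is an
$N[G]$-generic $h\subseteq\Col(\omega,\delta_{i+1})$. Then
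$N[G][h]\models\neg\varphi_{i+1}^*(\vec x,y)$ for some real $y$. By induction
$\Z\models\neg\varphi_{i+1}(\vec x,y)$, so $\Z\models\varphi_i(\vec x)$.

Conversely suppose $\Z\models\neg\varphi_{i+1}(\vec x,y)$ for some $y$. Fact
\ref{genericity}, applied at $\delta_{i+1}$, gives $j:N[G]\to N'[G]$ and $h$ with
$y\in N'[G][h]$. Note that $j$ fixes $\vec x$ and sends the $\delta_l$ of $N$ to
those of $N'$. By induction $N'[G][h]\models\neg\varphi_{i+1}^*(\vec x,y)$. The
collapse is homogeneous, so $N'[G]\models\varphi_i^*(\vec x)$. By elementarity
$N[G]\models\varphi_i^*(\vec x)$. This proves the Claim.

The case $i=0$ gives $M\models\varphi_0^*$. By the case $i=1$, it follows that $M[g]$
contains a member of $B$ whenever $g\subseteq\Col(\omega,\delta_1)$ is $M$-generic.
Now $M$ is countable in $Q$, so some real $c\in Q$ codes $(M,\in)$. Meet the dense
sets of $M$ in the order given by $c$, always taking the extension with least
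code. The resulting $g$ is arithmetical in $c$, in the codes. Every real of $M[g]$
has the form $\{k\mid\exists p\in g\ (p,k)\in\sigma\}$ with $\sigma\in M$. It is
therefore arithmetical in $c$, and so belongs to $Q$. \qed

\begin{theorem}[PD]\label{main}
$P^{\Proj}=P_1=\re\cap Q$. This is the least projectively correct model of
analysis, and it satisfies $PD$.
\end{theorem}

\pf Lemma \ref{definable} gives $\re\cap Q\subseteq A$. Lemma \ref{basis}, applied to
singletons, gives $A\subseteq\re\cap Q$. Suppose
$\Z\models\exists Y\varphi(Y,\vec X)$ with $\vec X$ from $A$. The set of witnesses is
analytical, so by Lemma \ref{basis} it has a member in $\re\cap Q=A$. By the
Tarski--Vaught test $\underline{A}\prec\Z$. Lemma \ref{collapse} now gives
$$P^{\Proj}=P_1=A=\re\cap Q.$$
By elementarity $\underline{A}$ satisfies the axioms of analysis and each instance
of $PD$. Any $\underline{S}\prec\Z$ contains all the definable elements of $\Z$, so
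$A\subseteq S$. \qed

\section{The restricted hierarchies: some conclusions}

For $\Gamma=\Pi^1_{2k+1}$ or $\Sigma^1_{2k}$, let $P^{\Game\Gamma}$ be defined like
$P^{\Proj}$, but with the payoff formulae $\Phi$ restricted to $\Gamma$. These models
played no part above. Their relation to $P^{\Proj}$, which is a step in Welch's
proof, can be read off from the theorem.

\begin{corollary}[Welch]
$P^{\Proj}=\bigcup_k P^{\Game\Pi^1_{2k+1}}=\bigcup_k P^{\Game\Sigma^1_{2k}}$.
\end{corollary}

\pf As in Lemma \ref{collapse}, each analytical real is in the first level of
$P^{\Game\Gamma}$ once $\Gamma$ is large enough. Conversely, fix $\Gamma$. Let $H$ be the
transitive collapse of a countable elementary submodel of a large $H_\theta$. It
is correct about every $W_\Phi$, so it computes the hierarchy for $\Gamma$ correctly,
and it sees a fixed point. Hence that hierarchy closes at a countable stage.
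Truth for $\Gamma$ formulae is analytical, so the recursion is definable over $\HC$,
and $P^{\Game\Gamma}$ is a definable element of $\HC$. The reals that enumerate it thus
form a nonempty analytical set. One of them lies in $A$, and so
$P^{\Game\Gamma}\subseteq A=P^{\Proj}$. \qed

Lemma \ref{collapse} uses no determinacy. The hierarchy therefore closes at its
first stage whenever every nonempty analytical set has an analytical member, for
example if $V=L$. We have not settled what happens without such a hypothesis.

\medskip
{\em Question: Is it consistent with $ZFC$ that $P^{\Proj}\neq P_1$?}

\end{document}
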